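\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\sep}{{\rm s}}
\DeclareMathOperator{\Gal}{Gal}
\title{A counting proof that infinitely $p$-divisible separable points on abelian varieties over global function fields are torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D. R\"ossler showed that, for an abelian variety over a global field of characteristic $p$, the infinitely $p$-divisible elements of the group of separable points have finite order. We give an elementary proof, in which the Weil conjectures are replaced by an index computation in a finite group. The proof needs neither the connected-\'etale sequence nor the lifting of compatible systems of roots.
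\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $K_0$ is a function field in one variable over a finite field of characteristic $p$, and $B$ is an abelian variety over $K_0$. For a field $F$, we denote by $F^\sep\subseteq\bar F$ a separable and an algebraic closure. For an abelian group $G$, we denote by $G[m]$ the kernel of multiplication by $m$, and we put
$$G^\#:=\bigcap_{n\geqslant 0}p^nG.$$

Our subject is the following statement, conjectured by F. Benoist, E. Bouscaren and A. Pillay \cite{BBP1} and proved by D. R\"ossler \cite[Th. 1.3]{R1}.

\begin{theor}[R\"ossler]\label{main}
Every element of $B(K_0^\sep)^\#$ has finite order.
\end{theor}

This is an analogue in characteristic $p$ of Manin's theorem of the kernel. It is an ingredient of the proof of the Mordell-Lang conjecture in \cite{BBP2}. Related results on points over the perfect closure, which rely on much heavier tools, can be found in \cite{R2} and \cite{Ambrosi}. The article \cite{R1} also contains an independent theorem on points of $p$-power order, which we do not discuss.

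The only earlier proof of Theorem \ref{main} that we know of is the original one. It takes place over the completion of $K_0$ at a suitable place and has three stages. The connected-\'etale sequence is used to factor $[p]$ and to show that separable $p^n$-th roots are defined over the strict henselisation \cite[Prop. 2.2]{R1}. A construction going back to Raynaud \cite{Raynaud} then recovers an infinitely $p$-divisible point from a compatible system of roots in the special fibre \cite[Lemma 2.4]{R1}. Finally, the Weil conjectures supply a polynomial in Frobenius which kills all such systems and does not vanish at $1$. C. Corpet \cite[\S3]{Corpet} carries the last two stages over to semiabelian schemes.

The proof below dispenses with all three stages. Take a place of good reduction at which no point of order $p$ reduces to zero, and let $N$ be the number of rational points of the special fibre. Suppose that a rational point $x$ has a separable $p^n$-th root. A count shows that $Nx$ has a separable $p^n$-th root \emph{in the kernel of reduction} (Proposition \ref{count}). By the choice of the place, there is only one such root, so it is Galois invariant and hence rational over the completion. This forces $Nx$ to vanish to order at least $2^n$ at the place (Proposition \ref{descent}). As $N$ does not depend on $n$, we get $Nx=0$.

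We take from \cite{R1} the plan of working with Frobenius at a single place, and our condition on the place is a reformulation of the constancy of the $p$-rank required there. That multiplication by $p$ contracts the kernel of reduction is classical, and is used in \cite{Katz}, \cite{Raynaud} and \cite{R1}. Descent by uniqueness is a standard device; for a related result on torsion points at ordinary places, see \cite[\S2]{Tan}. The count is a form of the familiar fact that a finite module has Herbrand quotient $1$. Our contribution is the observation that this count moves the roots into the kernel of reduction, at the cost of a fixed factor, after which no ramification has to be studied.

The next section contains the complete proof.

\section{Proof of Theorem \ref{main}}

We deduce the theorem from two local propositions, for which we need some notation.

Let $R$ be a complete discrete valuation ring of characteristic $p$, with maximal ideal $\mfm$, fraction field $K$ and finite residue field $k$. Let $\CA$ be an abelian scheme over $R$, with generic fibre $A$ and special fibre $A_0$. The integral closure of $R$ in $K^\sep$ is a valuation ring with residue field $\bar k$, and the group $\Gamma:=\Gal(K^\sep|K)$ maps onto $\Gal(\bar k|k)$. The valuative criterion of properness gives a $\Gamma$-equivariant reduction homomorphism
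$$\rho:A(K^\sep)\to A_0(\bar k).$$
We put
$$H:=\ker\rho\qquad\text{and}\qquad N:=|A_0(k)|.$$

\begin{prop}\label{count}
If $n\geqslant 0$ and $x\in A(K)\cap p^nA(K^\sep)$, then $Nx\in p^nH$.
\end{prop}

\begin{prop}\label{descent}
If $H[p]=0$, then $A(K)\cap H^\#=0$.
\end{prop}

{\bf Proof of Theorem \ref{main}} (from the two propositions). Let $x\in B(K_0^\sep)^\#$. Replacing $K_0$ by a finite extension, separable or not, can only enlarge $K_0^\sep$. So we may assume that $B(K_0)$ contains $x$ and the finite group $B(\bar K_0)[p]$.

Spread $B$ out to an abelian scheme $\CB$ over a smooth curve $U$ with function field $K_0$. Each point of order $p$ in $B(K_0)$ extends to a section of $\CB$, which meets the zero section above only finitely many points of $U$. Choose a closed point $u\in U$ above which none of these sections meets the zero section. Let $R$ be the completed local ring at $u$, let $\CA:=\CB_R$, and embed $K_0^\sep$ in $K^\sep$ over $K_0$.

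Since the kernel of $[p]$ on $B$ is finite over $K_0$, every point of $A(K^\sep)[p]$ is algebraic over $K_0$ and therefore lies in $B(K_0)$. Thus $H[p]=0$, by the choice of $u$. Proposition \ref{count} now gives $Nx\in A(K)\cap H^\#$, and Proposition \ref{descent} gives $Nx=0$. \qed

{\bf Proof of Proposition \ref{count}.} Let $\sigma\in\Gamma$ lift the Frobenius automorphism of $\bar k|k$. The endomorphism $\sigma-1$ of $A_0(\bar k)$ has kernel $A_0(k)$. Consider the groups
$$T:=\rho\big(A(K^\sep)[p^n]\big)\qquad\text{and}\qquad M:=\{a\in A_0(\bar k)\ :\ \sigma a-a\in T\}.$$
The group $T$ is finite. It is stable under $\sigma$, so $T\subseteq M$. The exact sequence
$$0\longrightarrow A_0(k)\longrightarrow M\xrightarrow{\ \sigma-1\ }T$$
shows that $M$ is finite, of order dividing $N\cdot|T|$. Hence the order of $M/T$ divides $N$, and so $NM\subseteq T$.

Write $x=p^ny$ with $y\in A(K^\sep)$. Then $p^n(\sigma y-y)=\sigma x-x=0$, which shows that $\rho(y)\in M$. Therefore $N\rho(y)=\rho(t)$ for some $t\in A(K^\sep)[p^n]$. The point $Ny-t$ lies in $H$, and $p^n(Ny-t)=Nx$. \qed

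{\bf Proof of Proposition \ref{descent}.} Put $H_K:=H\cap A(K)$ and let $w\in A(K)\cap H^\#$. Given $n\geqslant0$, write $w=p^nz$ with $z\in H$. For every $\gamma\in\Gamma$, the point $\gamma z-z$ lies in $H[p^n]$, which is zero because $H[p]=0$. So $z\in A(K)$. This proves that $w\in p^nH_K$ for all $n$.

It remains to recall why $H_K^\#=0$. As $\CA$ is smooth over $R$, its completed local ring at the origin of $A_0$ is a power series ring $R[[X_1,\dots,X_g]]$, where the $X_i$ define the zero section. Evaluating the $X_i$ identifies the set $H_K\subseteq\CA(R)$ with the set of $g$-tuples of elements of $\mfm$. In these coordinates, $[p]$ is given by $g$ power series over $R$ without constant term. Their linear parts are $pX_1,\dots,pX_g$, which vanish. Consequently, if the coordinates of a point $z\in H_K$ lie in $\mfm^r$, those of $pz$ lie in $\mfm^{2r}$. The coordinates of $w$ thus lie in $\mfm^{2^n}$ for all $n$, and $w=0$. \qed

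{\bf Remark.} The finiteness of $k$ is used only in Proposition \ref{count}. The separability of the roots is used only in Proposition \ref{descent}, to conclude that a point fixed by $\Gamma$ is rational over $K$.

{\bf Remark.} The same two propositions prove Theorem \ref{main} for every finitely generated extension $K_0$ of $\mathbb F_p$, by means of a standard embedding (compare \cite[\S1.2]{Corpet}). Enlarge $K_0$ as before. Choose a smooth $\mathbb F_p$-algebra $D$ with fraction field $K_0$, over which $B$ extends to an abelian scheme $\CB$ and the points of order $p$ extend to sections disjoint from the zero section. The completion of $D$ at a maximal ideal has the form $k[[s_1,\dots,s_d]]$, where $k$ is finite, $s_i\in D$ and $d=\dim D$. Send the $s_i$ to elements of $s\,k[[s]]$ which are algebraically independent over $k$. The image of $D$ in $R:=k[[s]]$ then has transcendence degree $d$, so $D\to R$ is injective. The last paragraph of the proof of Theorem \ref{main} applies unchanged to $\CA:=\CB_R$.

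\end{document}
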